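\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}_f}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\begin{document}

\title{A short proof of Munteanu's bound for the bottom of the spectrum of a
K\"{a}hler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Munteanu showed that every end of a complete K\"{a}hler manifold $M^m$ with
$Ric\geq -2(m+1)$ has bottom of the spectrum at most $m^2$, and that for
$m\geq 2$ the equality $\lambda_1(M)=m^2$ allows at most two ends. We derive
both statements from one pointwise divergence identity and an elementary
estimate for the Poisson equation. The argument also gives
$\lambda_1(B_p(R))\leq m^2+C(m)R^{-2}$ for large geodesic balls.
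\end{abstract}

\section{Introduction}

For an open subset $\Omega$ of a complete Riemannian manifold, let
\[
\lambda_1(\Omega)=\inf_{0\neq\phi\in C_c^\infty(\Omega)}
\frac{\int|\nabla\phi|^2}{\int\phi^2}
\]
be the bottom of the Dirichlet spectrum. If $N^n$ is complete and
$Ric\geq-(n-1)$, then $\lambda_1(N)\leq (n-1)^2/4$ by a theorem of Cheng
\cite{C}, who estimated $\lambda_1$ on geodesic balls and let the radius tend
to infinity. For $n\geq 3$, P.~Li and J.~Wang \cite{L-W1} classified the
manifolds that attain this bound and have more than one end.

For K\"{a}hler manifolds the model is $\mathbb{CH}^m$, normalized so that
$Ric=-2(m+1)$ and $\lambda_1=m^2$. From now on $(M^m,g,J)$ denotes a
connected, complete, noncompact K\"{a}hler manifold of complex dimension $m$.
An end of $M$ is an unbounded component of the complement of a compact set.
Assuming that the bisectional curvature is at least that of the model, Li and
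Wang proved that $\lambda_1(M)\leq m^2$ in \cite{L-W2}, and studied the case
of equality in \cite{L-W3}. Munteanu \cite{M} found that a Ricci curvature
bound is enough for both results.

\begin{theorem}\label{T1}
(O. Munteanu) If $Ric\geq-2(m+1)$ on $M^m$, then $\lambda_1(E)\leq m^2$ for
every end $E$. Consequently $\lambda_1(M)\leq m^2$.
\end{theorem}

The proof in \cite{M} integrates by parts between level sets of a harmonic
function on $E$. On a nonparabolic end this function comes from Li--Tam theory
and is controlled by the decay estimate of Li and Wang. On a parabolic end it
comes from a theorem of Nakai. Munteanu and L.~Wang \cite{M-W} later extended
the underlying integral gradient estimate to higher exponents by a related
computation. These are the closest works known to us; see also the survey
\cite{C-C}.

The first purpose of this note is to give a shorter proof of
Theorem~\ref{T1}. Like Cheng, we work on a ball, so that no function theory on
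ends is needed and parabolicity plays no role. What we prove is the following
stronger statement, which we have not seen in the literature.

\begin{theorem}\label{T2}
If $Ric\geq-2(m+1)$ on $M^m$, then for all $p\in M$ and $R\geq 10$,
\[
\lambda_1(B_p(R))\leq m^2+\frac{C(m)}{R^2}.
\]
\end{theorem}

The second purpose is to obtain the equality case from the same two lemmas.

\begin{theorem}\label{T3}
(O. Munteanu) Suppose that $m\geq2$, $Ric\geq-2(m+1)$ and
$\lambda_1(M)=m^2$. Then $M$ has at most two ends. If it has two, then
$M=\mathbb{R}\times N$ with $N$ compact, and
\[
g=dt^2+e^{-4t}\omega_2^2+e^{-2t}(\omega_3^2+\dots+\omega_{2m}^2),
\]
where $\omega_2,\dots,\omega_{2m}$ is a local orthonormal coframe of $N$.
\end{theorem}

Let us say which ideas are borrowed. The test function $f^{1/2}\phi$ with $f$
harmonic, and the separate treatment of the two parts of the Hessian, are
Munteanu's. Formulas (\ref{d1})--(\ref{d3}) below are pointwise forms of his
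integrations by parts, and the model equations $P=Q=0$ appear in \cite{M} and
\cite{M-W}. We combine these formulas into a single divergence identity, in
the manner of Obata \cite{O} and Jerison--Lee \cite{J-L}, and we choose the
vector field so that it \emph{vanishes on the model}. Because of this choice
one use of Young's inequality absorbs the cut-off terms, whose cancellation is
the hardest step of the equality case in \cite{M}. Lemma~\ref{L2} is a
standard truncation argument; related level set estimates for the Green's
function are in \cite{M-S}. In the proof of Theorem~\ref{T3}, the first step
is an easy case of \cite[Theorem B]{L-W3}, which we reprove. The use of linear
growth to force equality, and the recovery of the metric from a Hessian, also
have counterparts for the Busemann function in \cite{L-W3}.

\medskip
\textbf{Remark}. The hypothesis $m\geq2$ is implicit in the preprint version
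of \cite{M}, whose proof uses $m^2>\frac{m+1}2$. It cannot be dropped. A
surface of curvature $-4$ with three funnels and sufficiently small critical
exponent has $\lambda_1=1$, see \cite{S}.

\section{The proofs}

We assume throughout that $Ric\geq-2(m+1)$, and write $C$ for positive
constants that depend only on $m$. Besides basic elliptic theory, we use two
classical consequences of the Ricci bound. The first is the gradient estimate
of Cheng and Yau \cite{C-Y}: if $f$ is positive and harmonic on $B_x(1)$, then
\begin{equation}\label{CY}
|\nabla f|(x)\leq Cf(x).
\end{equation}
The second is the Bishop--Gromov inequality, in the form
\begin{equation}\label{BG}
\Vol B_p(R)\leq e^{CR}\Vol B_p(1)\qquad\text{for }R\geq1.
\end{equation}
The values of the constants do not matter.

Greek subscripts denote covariant derivatives in the frame
$v_\alpha=\frac12(e_{2\alpha-1}-\sqrt{-1}e_{2\alpha})$, where $\{e_k\}$ is
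orthonormal and $e_{2\alpha}=Je_{2\alpha-1}$. Repeated indices are summed, and
$|h_{\alpha\beta}|^2$ stands for $\sum_{\alpha,\beta}|h_{\alpha\beta}|^2$, and
likewise for other tensors with Greek indices. For a real function $h$ we have
$\Delta h=4h_{\alpha\ba}$ and $|\nabla h|^2=4h_\alpha h_{\ba}$. The Ricci
identities of a K\"{a}hler metric give
\begin{equation}\label{Ricci}
h_{\beta\ba\bb}=h_{\beta\bb\ba},\qquad
h_{\alpha\beta\bb}h_{\ba}=h_{\beta\bb\alpha}h_{\ba}
+\tfrac18Ric(\nabla h,\nabla h).
\end{equation}

Given a positive harmonic function $f$, put
\[
u=\log f,\qquad s=u_\alpha u_{\ba}=\tfrac14|\nabla u|^2,
\]
so that $u_{\alpha\ba}=-s$, and define
\begin{gather*}
P_{\alpha\bb}=u_{\alpha\bb}+\frac sm\,\delta_{\alpha\beta},\qquad
Q_{\alpha\beta}=u_{\alpha\beta}-\frac1m\,u_\alpha u_\beta,\\
D=|P|^2+|Q|^2+(s-m^2)^2.
\end{gather*}

\begin{lemma}\label{L1}
Let $f$ be positive and harmonic on an open set $U\subset M$. Let $\phi$ be a
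Lipschitz function with compact support, such that $B_x(1)\subset U$ for every
$x$ in the support. Then
\[
\frac12\int Df\phi^2+m(m+1)\left(\lambda_1(U)-m^2\right)\int f\phi^2
\leq C\int f|\nabla\phi|^2.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{L1}.}
For a $(1,0)$-form with components $Y_\beta$, write
\[
\dv Y=f^{-1}\re\,(fY_\beta)_{\bb}=\re\,(Y_{\beta\bb}+Y_\beta u_{\bb}).
\]
Set
\[
a=\re\,(u_{\alpha\beta}u_{\ba}u_{\bb}),\qquad
b=u_{\beta\ba}u_\alpha u_{\bb},\qquad
\rho=\tfrac18Ric(\nabla u,\nabla u).
\]
Then $b$ is real, $\re\,(s_\beta u_{\bb})=a+b$ and $\rho\geq-(m+1)s$. From
$u_{\beta\bb}=-s$ and (\ref{Ricci}) we get $\dv(u_\beta)=0$ and
\begin{align}
\dv(u_{\beta\ba}u_\alpha)&=|u_{\alpha\bb}|^2-(a+b)+b,\label{d1}\\
\dv(u_{\alpha\beta}u_{\ba})&=|u_{\alpha\beta}|^2-(a+b)+\rho+a,\label{d2}\\
\dv(su_\beta)&=a+b.\label{d3}
\end{align}
Consider the form
\begin{align*}
X_\beta&=(m+2)P_{\beta\ba}u_\alpha+mQ_{\alpha\beta}u_{\ba}
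+\left(m-\tfrac2m\right)(s-m^2)u_\beta\\
&=(m+2)u_{\beta\ba}u_\alpha+mu_{\alpha\beta}u_{\ba}+msu_\beta
-(m^3-2m)u_\beta.
\end{align*}
The second expression and (\ref{d1})--(\ref{d3}) give
\[
\dv X=(m+2)|u_{\alpha\bb}|^2+m|u_{\alpha\beta}|^2-2a+m\rho.
\]
Since $|P|^2=|u_{\alpha\bb}|^2-s^2/m$ and
$m|Q|^2=m|u_{\alpha\beta}|^2-2a+s^2/m$, this is the identity
\[
\dv X=(m+2)|P|^2+m|Q|^2+\frac{m+1}m\,s^2+m\rho.
\]
The last two terms add up to at least
\[
\frac{m+1}m\,s(s-m^2)=\frac{m+1}m(s-m^2)^2+m(m+1)(s-m^2),
\]
and therefore
\begin{equation}\label{key}
\dv X\geq D+m(m+1)(s-m^2).
\end{equation}
On the support of $\phi$, the first expression for $X$ and (\ref{CY}) show
that $|X|\leq C\sqrt D$. Multiplying (\ref{key}) by $f\phi^2$ and integrating
by parts, we find
\begin{align}
\int Df\phi^2+m(m+1)\int(s-m^2)f\phi^2
&\leq C\int\sqrt D\,f\,|\phi|\,|\nabla\phi|\nonumber\\
&\leq\frac12\int Df\phi^2+C\int f|\nabla\phi|^2.\label{int}
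\end{align}
Finally, $\int\nabla f\cdot\nabla\phi^2=0$ because $f$ is harmonic, so
\[
\lambda_1(U)\int f\phi^2\leq\int|\nabla(f^{1/2}\phi)|^2
=\int sf\phi^2+\int f|\nabla\phi|^2.
\]
Inserting this lower bound for $\int sf\phi^2$ in (\ref{int}) finishes the
proof. \textbf{Q.E.D.}

\medskip
The harmonic functions that we need are the potentials of a unit mass spread
over a unit ball.

\begin{lemma}\label{L2}
Let $\Omega\subset M$ be a connected open set with $\lambda_1(\Omega)\geq1$.
Suppose that $\Omega$ contains $B=B_p(1)$, and let $V=\Vol B$. Then there is a
positive function $f\in H_0^1(\Omega)$, harmonic on
$\Omega\setminus\overline B$, such that
\begin{equation}\label{flux}
\int\nabla f\cdot\nabla\eta=\frac1V\int_B\eta
\qquad\text{for all }\eta\in H_0^1(\Omega),
\end{equation}
and
\begin{equation}\label{weak}
\Vol\{f>\tau\}\leq\min\left\{\frac1\tau,\frac1{V\tau^2}\right\}
\qquad\text{for all }\tau>0.
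\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{L2}.}
As $\lambda_1(\Omega)\geq 1$, the Riesz representation theorem provides a
solution $f$ of (\ref{flux}). Taking $\eta=\min\{f,0\}$ shows that $f\geq0$.
Since $f$ is superharmonic and not identically zero, it is positive. The
choice $\eta=\min\{f,\tau\}$ gives
\[
\tau^2\Vol\{f>\tau\}\leq\int\eta^2\leq\int|\nabla\eta|^2
=\int\nabla f\cdot\nabla\eta\leq\tau.
\]
The choice $\eta=f$ gives
$\int f^2\leq\int|\nabla f|^2\leq V^{-1/2}(\int f^2)^{1/2}$, and hence
$\tau^2\Vol\{f>\tau\}\leq\int f^2\leq1/V$. \textbf{Q.E.D.}

\bigskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
It is convenient to write the ball as $\Omega=B_p(5R)$ with $R\geq2$. We may
assume that $\lambda_1(\Omega)>m^2$, so Lemma~\ref{L2} provides a function
$f$. With $W=\Vol\Omega$, the bounds (\ref{weak}) and (\ref{BG}) yield
\begin{equation}\label{upper}
\int_\Omega f\leq\int_0^{1/W}W\,d\tau+\int_{1/W}^{1/V}\frac{d\tau}\tau
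+\int_{1/V}^\infty\frac{d\tau}{V\tau^2}=2+\log\frac WV\leq CR.
\end{equation}
Let $r=d(p,\cdot)$ and $A=\{2R\leq r\leq3R\}$. In (\ref{flux}), take $\eta$
equal to $1$ for $r\leq2R$, to $3-r/R$ on $A$, and to $0$ for $r\geq3R$.
By (\ref{CY}),
\begin{equation}\label{lower}
1\leq\frac1R\int_A|\nabla f|\leq\frac CR\int_Af.
\end{equation}
Now apply Lemma~\ref{L1} on $U=\Omega\setminus\overline B$, with $\phi$
supported in $\{R\leq r\leq4R\}$, equal to $1$ on $A$, and satisfying
$|\nabla\phi|\leq1/R$. Since $\lambda_1(U)\geq\lambda_1(\Omega)$, we obtain
\[
\left(\lambda_1(\Omega)-m^2\right)\int_Af\leq\frac C{R^2}\int_\Omega f.
\]
By (\ref{upper}) and (\ref{lower}) we have $\int_\Omega f\leq C\int_Af$, so
$\lambda_1(\Omega)-m^2\leq CR^{-2}$. \textbf{Q.E.D.}

\bigskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
Let $E$ be an unbounded component of $M\setminus K$, with $K$ compact. For
every $R\geq10$ there is a point $p\in E$ with $d(p,K)>R$, and then
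$B_p(R)\subset E$. Thus
\[
\lambda_1(M)\leq\lambda_1(E)\leq\lambda_1(B_p(R))\leq m^2+CR^{-2},
\]
and we let $R\to\infty$. \textbf{Q.E.D.}

\bigskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Suppose that $F$ and $F'$ are two different ends with respect to a compact set
$K$, labeled so that $\Vol F\leq\Vol F'$. Let $\eta=\min\{d(\cdot,K),1\}$ on
$F$ and $\eta=0$ elsewhere. This function is Lipschitz, and $\nabla\eta$ has
compact support. Fix $o\in M$, and let $\phi_R$ be a cut-off function equal to
$1$ on $B_o(R)$ and to $0$ outside $B_o(2R)$, with $0\leq\phi_R\leq1$ and
$|\nabla\phi_R|\leq1/R$.

\medskip
I. \emph{The end $F$ has finite volume.}
Since $\lambda_1(M)>0$, the Dirichlet energy has a minimizer $h$ in
$\eta+H_0^1(M)$. It is harmonic, and both $h-\eta$ and $w=|\nabla h|$ belong
to $L^2$. Suppose that $F$, and hence $F'$, has infinite volume. Then $h$ is
not constant, because the constant would have to equal both $1$ and $0$.

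By (\ref{Ricci}) we have $(h_{\beta\ba}h_\alpha)_{\bb}=|h_{\alpha\bb}|^2$.
Integrating against $\phi_R^2$ and using the Schwarz inequality gives
\[
\int|h_{\alpha\bb}|^2\phi_R^2\leq C\int w^2|\nabla\phi_R|^2\longrightarrow0,
\]
so $h_{\alpha\bb}=0$. The real Hessian of $h$ therefore anticommutes with $J$,
and its eigenvalues occur in pairs $\pm\mu$. It follows that
$|\nabla^2h|^2\geq2|\nabla w|^2$ almost everywhere, and the Bochner formula
gives
\[
\tfrac14\Delta w^2\geq|\nabla w|^2-(m+1)w^2.
\]
Integrate this against $\phi_R^2$. With $\psi=\phi_Rw$, the result is
\begin{align*}
(m+1)\int\psi^2&\geq\int|\nabla\psi|^2-\int w\nabla\phi_R\cdot\nabla\psi\\
&\geq\frac78\int|\nabla\psi|^2-\frac2{R^2}\int w^2
\geq\frac78m^2\int\psi^2-\frac2{R^2}\int w^2.
\end{align*}
Letting $R\to\infty$ we get $m+1\geq\frac78m^2$, which is false for $m\geq2$.

\medskip
II. \emph{There is a positive harmonic function on $M$ with $D\equiv0$.}
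By I and completeness, $\eta\in H_0^1(M)$. Choose points $p_i\in F$ tending to
infinity, and let $f_i$ be given by Lemma~\ref{L2} with $\Omega=M$ and
$p=p_i$. On any fixed ball, (\ref{CY}) gives $|\nabla\log f_i|\leq C$ for all
large $i$. Let $B'$ be a ball centered at $o$ that contains the support of
$\nabla\eta$. For large $i$ we have $\eta=1$ on $B_{p_i}(1)$, so (\ref{flux})
and (\ref{weak}) imply
\[
1=\int\nabla f_i\cdot\nabla\eta\leq C\Vol(B')\sup_{B'}f_i,
\qquad\Vol(B')\inf_{B'}f_i\leq1.
\]
Hence $\log f_i(o)$ is bounded. By the Arzel\`a--Ascoli theorem, a subsequence
of $f_i$ converges locally uniformly to a positive harmonic function $f$ on
$M$. By Fatou's lemma, $\Vol\{f>\tau\}\leq1/\tau$.

In particular, the integral of $f$ over $\{e^k<f\leq e^{k+1}\}$ is at most $e$
for each $k\in\mathbb{Z}$. Since $|\nabla\log f|\leq C$, at most $CR$ of these
sets meet $B_o(2R)$ when $R\geq1$. Thus $\int_{B_o(2R)}f\leq CR$, and
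Lemma~\ref{L1} with $U=M$ and $\phi=\phi_R$ gives
\[
\int_{B_o(R)}Df\leq\frac C{R^2}\int_{B_o(2R)}f\leq\frac CR.
\]
Letting $R\to\infty$, we conclude that $D\equiv0$.

\medskip
III. \emph{The splitting.}
Put $t=u/(2m)$ and $\xi=\nabla t$. The equation $s=m^2$ says that $|\xi|=1$.
The flow of $\xi$ is therefore complete, and identifies $M$ with
$\mathbb{R}\times N$, where $N=\{t=0\}$ is connected. If $N$ were noncompact,
this product would have only one end. So $N$ is compact and $M$ has exactly
two ends.

To find the metric, let $\theta=g(J\xi,\cdot)$ and
$\gamma=g-dt^2-\theta^2$. In a frame with $e_1=\xi$, the equations $P=Q=0$
become $u_{\alpha\bb}=-m\delta_{\alpha\beta}$ and
$u_{\alpha\beta}=m\delta_{1\alpha}\delta_{1\beta}$. Equivalently,
\[
\nabla^2t=-g+dt^2-\theta^2=-2\theta^2-\gamma.
\]
As $J$ is parallel and $\nabla_\xi\xi=0$, we have $\nabla_\xi\theta=0$. The
Lie derivatives along $\xi$ are then
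\[
\mathcal{L}_\xi\theta=\nabla^2t(\cdot,J\xi)=-2\theta,\qquad
\mathcal{L}_\xi\gamma=2\nabla^2t+4\theta^2=-2\gamma.
\]
Integrating along the flow, we arrive at
$g=dt^2+e^{-4t}(\theta|_N)^2+e^{-2t}\gamma|_N$, which is the asserted form.
\textbf{Q.E.D.}

\begin{thebibliography}{L-W3}

\bibitem[C]{C} S.~Y. Cheng, Eigenvalue comparison theorems and its geometric
applications, Math. Z. 143 (1975), 289--297.

\bibitem[C-Y]{C-Y} S.~Y. Cheng and S.~T. Yau, Differential equations on
Riemannian manifolds and their geometric applications, Comm. Pure Appl. Math.
28 (1975), 333--354.

\bibitem[C-C]{C-C} Y.-W.~L. Cho and Y.-J. Choi, Bottom of the spectrum of
complete noncompact K\"{a}hler manifolds, arXiv:2606.18740.

\bibitem[J-L]{J-L} D. Jerison and J.~M. Lee, Extremals for the Sobolev
inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math.
Soc. 1 (1988), 1--13.

\bibitem[L-W1]{L-W1} P. Li and J. Wang, Complete manifolds with positive
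spectrum, II, J. Differential Geom. 62 (2002), 143--162.

\bibitem[L-W2]{L-W2} P. Li and J. Wang, Comparison theorem for K\"{a}hler
manifolds and positivity of spectrum, J. Differential Geom. 69 (2005), 43--74.

\bibitem[L-W3]{L-W3} P. Li and J. Wang, Connectedness at infinity of complete
K\"{a}hler manifolds and locally symmetric spaces, arXiv:math/0701865.

\bibitem[M]{M} O. Munteanu, A sharp estimate for the bottom of the spectrum of
the Laplacian on K\"{a}hler manifolds, J. Differential Geom. 83 (2009),
163--187; arXiv:math/0703098.

\bibitem[M-S]{M-S} O. Munteanu and N. Sesum, The Poisson equation on complete
manifolds with positive spectrum and applications, arXiv:0811.1200.

\bibitem[M-W]{M-W} O. Munteanu and L. Wang, Gradient estimate for harmonic
functions on K\"{a}hler manifolds, arXiv:1905.02769.

\bibitem[O]{O} M. Obata, The conjectures on conformal transformations of
Riemannian manifolds, J. Differential Geom. 6 (1971), 247--258.

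\bibitem[S]{S} D. Sullivan, Related aspects of positivity in Riemannian
geometry, J. Differential Geom. 25 (1987), 327--351.

\end{thebibliography}

\end{document}
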